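\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{E^{(\alpha)}}
\newcommand{\Hir}{H_{\mathrm{ir}}}
\newcommand{\Cir}{C^1_{\mathrm{ir}}}
\newcommand{\length}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Stationary Points of O'Hara's Knot Energies\\ via the Inverse Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blatt and Reiter proved that, for $\alpha\in(2,3)$, stationary points of O'Hara's knot energy $\E$ plus a multiple of the length are smooth, provided they have finite energy and are parametrized by arc-length. We give a short, self-contained proof. First we replace $\E$ by a functional that has the same first variation at such curves, is analytic on the embedded regular curves in the energy space, and has a coercive second variation on high Fourier modes. Then the inverse function theorem expresses the shifts of a stationary curve through finitely many Fourier coefficients. The argument needs no bootstrapping and no fractional Leibniz or chain rule, and it yields real analyticity directly.
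\end{abstract}

\tableofcontents

\section{Introduction}

A knotted wire carrying an electric charge tends to push its strands apart. Knot energies turn this picture into a variational problem, whose solutions are candidates for the preferred shapes of a knot. Here we are concerned with the regularity of these shapes for the energies of O'Hara~\cite{OH1,OH2},
\[
 \E(\gamma)=\int_{\R/\Z}\int_{-1/2}^{1/2}
 \left(\frac1{|\gamma(u+w)-\gamma(u)|^\alpha}-\frac1{d_\gamma(u+w,u)^\alpha}\right)
 |\gamma'(u+w)|\,|\gamma'(u)|\dd w\dd u .
\]
The closed curve $\gamma:\R/\Z\to\R^n$ is Lipschitz, and $d_\gamma(u+w,u)$ is the length of the shorter of the two arcs between the parameters $u$ and $u+w$. We write $\length(\gamma)$ for the total length.

For the M\"obius energy $E^{(2)}$, smoothness of local minimizers is due to Freedman, He, and Wang~\cite{FHW} and He~\cite{He}, and smoothness of stationary points to Blatt, Reiter, and Schikorra~\cite{BRS}. For $\alpha\in(2,3)$, Reiter~\cite{Rei} showed that stationary points of $\E+\lambda\length$ are smooth if they have some additional regularity to begin with. Blatt and Reiter~\cite[Thm.~1.2]{BR} proved that finite energy is enough. Vorderobermeier~\cite{Vor} then passed from smoothness to analyticity by the method of majorants. Stationary points under an arc-length constraint are discussed by Freches, Schumacher, Steenebr\"ugge, and von der Mosel~\cite{FSSM}.

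The proof in~\cite{BR} starts from Blatt's description of the energy space~\cite{Bla}. It obtains the first variation through a limit of truncated energies and splits it into a linear leading term and a remainder. The remainder is estimated along a whole scale of Bessel potential spaces by fractional Leibniz and chain rules, and smoothness follows by iteration.

In this article we work in the energy space
\[
 H:=H^{(\alpha+1)/2,2}(\R/\Z,\R^n)
\]
and estimate no higher norm. We want to apply the inverse function theorem to the gradient of the energy. Two features of $\E$ are in the way: the intrinsic distance involves a minimum, and invariance under reparametrization makes the energy degenerate in tangential directions. A single modification removes both. Let
\[
 \Sigma:=\R/\Z\times[-\tfrac12,\tfrac12],\qquad
 \mathrm d\mu:=\frac{\mathrm dw\dd u}{|w|^\alpha},\qquad
 Mf(u,w):=\int_0^1f(u+\theta w)\dd\theta .
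\]
The chord of a curve $\eta$ from $u$ to $u+w$ is $wM\eta'$, and the corresponding arc has length $|w|M(|\eta'|)$. We always use this arc, and we replace the arithmetic mean of the speed by its quadratic mean. This leads to the functional
\begin{equation}\label{eq:F}
 F(\eta):=\int_\Sigma\Big(|M\eta'|^{-\alpha}-\big(M(|\eta'|^2)\big)^{-\alpha/2}\Big)\,|\eta'(u+w)|\,|\eta'(u)|\dd\mu
\end{equation}
on the set $\Hir$ of injective regular curves in $H$.

\begin{theorem}\label{thm:variation}
Let $\alpha\in(2,3)$. The functional $F$ is real analytic on $\Hir$. If $\gamma\in C^{0,1}(\R/\Z,\R^n)$ is parametrized by arc-length and $\E(\gamma)<\infty$, then $\gamma\in\Hir$, and for every $h\in H$ the first variation
\[
 \delta\E(\gamma;h):=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}\E(\gamma+\tau h)
\]
exists and equals $DF(\gamma)h$.
\end{theorem}

From this and a lower bound for $D^2F$ we deduce the theorem of Blatt and Reiter, together with Vorderobermeier's refinement.

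\begin{theorem}\label{thm:main}
Let $\alpha\in(2,3)$ and $\lambda\in\R$. Suppose that $\gamma\in C^{0,1}(\R/\Z,\R^n)$ is parametrized by arc-length, that $\E(\gamma)<\infty$, and that
\begin{equation}\label{eq:stationary}
 \delta\E(\gamma;h)+\lambda\int_{\R/\Z}\langle\gamma',h'\rangle\dd u=0\qquad\text{for all }h\in H.
\end{equation}
Then $\gamma$ is real analytic. In particular, $\gamma\in C^\infty(\R/\Z,\R^n)$.
\end{theorem}

Apart from elementary Fourier series and the Lax--Milgram lemma, the proof uses only the calculus of analytic maps recalled in Appendix~\ref{sect:analytic}. A reader interested only in smoothness may read ``$C^\infty$'' for ``analytic'' throughout and use the ordinary inverse function theorem.

Several ingredients have precedents. The factorization~\eqref{eq:factor} is modelled on one in~\cite[Sect.~2]{BR}, where the integrand of $\E$ is written as a difference of two terms. In effect, $F$ keeps only the first of them. Lemma~\ref{lem:variance} is a form of the Fourier computation of He~\cite{He} and Reiter~\cite{Rei}. Lemma~\ref{lem:finite} is also known, see~\cite{Bla,OH2}. We prove both. Obtaining regularity from translations and the implicit function theorem is the ``parameter trick'' of Angenent~\cite{Ang}; see also Dancer~\cite{Dan} for the implicit function theorem under continuous symmetries. Solving for high modes in terms of low ones is a Lyapunov--Schmidt reduction, which Hale and Raugel~\cite{HR} used to prove regularity for evolution equations.

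For knot energies, the work closest to ours in method is that of D\"ohrer and Freches~\cite{DF}. They show that tangent-point energies are analytic and have a Fredholm Hessian on the manifold of arc-length curves, in order to prove convergence of gradient flows. They follow Okabe and Schrader~\cite{OS}, who used a modified elastic energy for the same purpose. What we add is the functional~\eqref{eq:F} and the observation that it makes the parameter trick applicable to curves of merely finite energy.

We end the introduction with some notation. From now on $\alpha\in(2,3)$, and $c,C$ denote positive constants that may change from line to line. With $\hat f(k)=\int_0^1f(u)e^{-2\pi iku}\dd u$ we put
\[
 [f]^2:=\sum_{k\in\Z}|k|^{\alpha-1}|\hat f(k)|^2,\qquad \|h\|^2:=|\hat h(0)|^2+[h']^2 .
\]
We equip $H$ with the Hilbert norm $\|\cdot\|$, which is equivalent to the usual one. Let $P_N$ be the orthogonal projection of $H$ onto the modes $|k|\le N$. If $P_Nh=0$, the Cauchy--Schwarz inequality gives
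\begin{equation}\label{eq:high}
 \|h\|_{C^1}:=\max\big(\|h\|_{L^\infty},\|h'\|_{L^\infty}\big)
 \le\sum_{|k|>N}|\widehat{h'}(k)|\le\varepsilon_N\|h\|,
\end{equation}
where $\varepsilon_N^2:=\sum_{|k|>N}|k|^{1-\alpha}$. Since $\alpha>2$, these numbers are finite and tend to zero. The case $N=0$ shows that $H$ embeds continuously into $C^1$.

A curve $\eta\in C^1(\R/\Z,\R^n)$ is injective and regular precisely when the continuous function $M\eta'$ has no zero on the compact set $\Sigma$. Hence the set $\Cir$ of these curves is open in $C^1$, and $\Hir=H\cap\Cir$ is open in $H$.

\section{Differentiability}\label{sect:diff}

This section contains the proof of Theorem~\ref{thm:variation}. We begin with the properties of $F$ and compare it with $\E$ afterwards.

\begin{proposition}\label{prop:F}
The functional $F$ is finite and analytic on $\Hir$. For each $\eta\in\Hir$ there are $c,C>0$ such that
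\begin{equation}\label{eq:garding}
 D^2F(\eta)(h,h)\ge c\,[h']^2-C\,\|h\|_{C^1}\|h\|\qquad\text{for all }h\in H.
\end{equation}
\end{proposition}

The singularity of $\mu$ will be absorbed by one bilinear expression, the covariance. For $f,g\in L^\infty(\R/\Z,\R^m)$ it is the function on $\Sigma$ given by
\[
 V(f,g):=M\langle f,g\rangle-\langle Mf,Mg\rangle .
\]
Expanding the square shows that
\begin{equation}\label{eq:variance}
 V(f):=V(f,f)=\frac12\int_0^1\!\!\int_0^1|f(u+\theta_1w)-f(u+\theta_2w)|^2\dd\theta_1\dd\theta_2\ge0 .
\end{equation}

\begin{lemma}\label{lem:variance}
There are $c,C>0$, depending only on $\alpha$, such that
\[
 c\,[f]^2\le\int_\Sigma V(f)\dd\mu\le C\,[f]^2\qquad\text{for all }f\in L^\infty(\R/\Z,\R^m),
\]
where the value $\infty$ is allowed. If $[f]$ and $[g]$ are finite, then $\|V(f,g)\|_{L^1(\mu)}\le C\,[f]\,[g]$.
\end{lemma}

\begin{proof}
For fixed $w$, the map $f\mapsto Mf(\cdot,w)$ multiplies $\hat f(k)$ by $\int_0^1e^{2\pi ik\theta w}\dd\theta$. This factor equals $1$ if $kw=0$ and has modulus $|\sin(\pi kw)/(\pi kw)|$ otherwise. Moreover, $\int M(|f|^2)\dd u=\int|f|^2\dd u$. Parseval's identity and the substitution $x=|k|w$ therefore give
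\[
 \int_\Sigma V(f)\dd\mu=\sum_{k\ne0}|k|^{\alpha-1}|\hat f(k)|^2
 \int_{-|k|/2}^{|k|/2}\left(1-\frac{\sin^2\pi x}{(\pi x)^2}\right)\frac{\mathrm dx}{|x|^\alpha}.
\]
The integrals on the right are positive and increase with $|k|$. They are bounded because $1<\alpha<3$. This proves the first claim. The second follows from the pointwise inequality $|V(f,g)|\le V(f)^{1/2}V(g)^{1/2}$ and the Cauchy--Schwarz inequality in $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
For $a,b>0$ we have
\begin{equation}\label{eq:q}
 a^{-\alpha/2}-b^{-\alpha/2}=q(a,b)\,(b-a),\qquad
 q(a,b):=\frac\alpha2\int_0^1\big((1-t)a+tb\big)^{-1-\alpha/2}\dd t .
\end{equation}
The function $q$ is positive. It is analytic, since the integral is holomorphic for $\operatorname{Re}a,\operatorname{Re}b>0$. Taking $a=|M\eta'|^2$ and $b=M(|\eta'|^2)$, so that $b-a=V(\eta')$, we obtain
\begin{equation}\label{eq:factor}
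 F(\eta)=\int_\Sigma G(\eta)\,V(\eta')\dd\mu,
\end{equation}
where
\[
 G(\eta):=q\big(|M\eta'|^2,M(|\eta'|^2)\big)\,|\eta'(u+w)|\,|\eta'(u)| .
\]

Each of the four expressions $|M\eta'|^2$, $M(|\eta'|^2)$, $|\eta'(u+w)|^2$, $|\eta'(u)|^2$ defines a bounded quadratic map from $C^1$ to $C(\Sigma)$, and is a positive function if $\eta\in\Cir$. We get $G(\eta)$ by inserting them into the analytic function $q(a,b)\sqrt{xy}$ on $(0,\infty)^4$. By Lemma~\ref{lem:composition}, the map $G:\Cir\to C(\Sigma)$ is analytic. By Lemma~\ref{lem:variance}, $\eta\mapsto V(\eta')$ is a bounded quadratic map from $H$ to $L^1(\mu)$. As integration of a product is a bounded bilinear form on $C(\Sigma)\times L^1(\mu)$, the functional $F$ is finite and analytic on $\Hir$.

Differentiating~\eqref{eq:factor} twice yields
\[
 D^2F(\eta)(h,h)=\int_\Sigma\Big(2\,G(\eta)\,V(h')+4\,\big(DG(\eta)h\big)\,V(\eta',h')+D^2G(\eta)(h,h)\,V(\eta')\Big)\dd\mu .
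\]
For fixed $\eta$ we have, uniformly on the compact set $\Sigma$,
\[
 G(\eta)\ge c,\qquad|DG(\eta)h|\le C\|h\|_{C^1},\qquad|D^2G(\eta)(h,h)|\le C\|h\|_{C^1}^2 .
\]
The last two bounds hold because $G$ is analytic on an open subset of $C^1$. By Lemma~\ref{lem:variance}, the first term of the integral contributes at least $c[h']^2$, and the other two at most $C\|h\|_{C^1}[h']+C\|h\|_{C^1}^2$ in absolute value. Since $[h']\le\|h\|$ and $\|h\|_{C^1}\le C\|h\|$, this proves~\eqref{eq:garding}.
\end{proof}

Next we check that curves of finite energy lie in the domain of $F$.

\begin{lemma}\label{lem:finite}
If $\gamma\in C^{0,1}(\R/\Z,\R^n)$ is parametrized by arc-length and $\E(\gamma)<\infty$, then $\gamma\in\Hir$.
\end{lemma}

\begin{proof}
Here $d_\gamma(u+w,u)=|w|$ and $|M\gamma'|\le1$. For $r\in[0,1]$ we have $r^{-\alpha}-1\ge r^{-2}-1\ge1-r^2$, so
\[
 \E(\gamma)=\int_\Sigma\big(|M\gamma'|^{-\alpha}-1\big)\dd\mu\ge\int_\Sigma\big(1-|M\gamma'|^2\big)\dd\mu=\int_\Sigma V(\gamma')\dd\mu .
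\]
Lemma~\ref{lem:variance} gives $\gamma\in H$. Thus $\gamma\in C^1$, and $|\gamma'|=1$ everywhere.

Suppose that $\gamma(u_0+w_0)=\gamma(u_0)$ with $0<|w_0|\le\frac12$. Then
\[
 |\gamma(u+w)-\gamma(u)|^{-\alpha}\ge\big(2|u-u_0|+|w-w_0|\big)^{-\alpha}.
\]
As $\alpha>2$, the right-hand side is not integrable over any neighborhood of $(u_0,w_0)$ in $\Sigma$, whereas $|w|^{-\alpha}$ is bounded near this point. This contradicts $\E(\gamma)<\infty$.
\end{proof}

It remains to see that the modification is invisible to first order.

\begin{lemma}\label{lem:compare}
Let $\gamma\in\Hir$ be parametrized by arc-length and let $h\in H$. Then
\[
 \E(\gamma+\tau h)=F(\gamma+\tau h)+O(\tau^2)\qquad\text{as }\tau\to0,
\]
and $\E(\gamma)=F(\gamma)$.
\end{lemma}

\begin{proof}
Constants may depend on $\gamma$ and $h$, but not on $\tau$. Put
\[
 \eta:=\gamma+\tau h,\qquad v:=|\eta'|,\qquad\sigma:=|\tau|\,\|h'\|_{L^\infty},\qquad\varrho:=\frac{d_\eta(u+w,u)}{|w|},
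\]
and let $|\tau|\le1$ be so small that $\eta\in\Hir$ and $\sigma\le\frac12$. Note that $|v-1|\le\sigma$.

One of the two arcs of $\eta$ between $u$ and $u+w$ has length $|w|Mv$. The other has length at least $(1-\sigma)(1-|w|)$. This number is always at least $(1-\sigma)|w|$, and it is at least $(1+\sigma)|w|$ if $2|w|\le1-\sigma$. Hence
\begin{equation}\label{eq:arcs}
 1-\sigma\le\varrho\le Mv\le1+\sigma,\qquad\text{and}\qquad\varrho=Mv\quad\text{if }|w|\le\tfrac{1-\sigma}2 .
\end{equation}
Replacing $M(v^2)$ by $\varrho^2$ in~\eqref{eq:F} turns $F(\eta)$ into $\E(\eta)$. Since $\frac14\le\varrho^2\le M(v^2)\le\frac94$, it follows from~\eqref{eq:q} that
\begin{align*}
 0\le F(\eta)-\E(\eta)&\le C\int_\Sigma\big(M(v^2)-\varrho^2\big)\dd\mu\\
 &=C\int_\Sigma\big((Mv)^2-\varrho^2\big)\dd\mu+C\int_\Sigma V(v)\dd\mu .
\end{align*}
By~\eqref{eq:arcs}, the first integrand in the last line is at most $4\sigma$ and vanishes outside a set of $\mu$-measure at most $C\sigma$. So its integral is at most $C\tau^2$.

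For the second integral we use $v\ge\frac12$ and $v^2=1+\tau\langle2\gamma'+\tau h',h'\rangle$. As $\gamma'$ and $h'$ are bounded,
\[
 |v(x)-v(y)|\le|v(x)^2-v(y)^2|\le C|\tau|\,\big(|\gamma'(x)-\gamma'(y)|+|h'(x)-h'(y)|\big)
\]
for all $x,y$. Now~\eqref{eq:variance} gives $V(v)\le C\tau^2\big(V(\gamma')+V(h')\big)$. By Lemma~\ref{lem:variance}, the second integral is at most $C\tau^2$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
Analyticity is part of Proposition~\ref{prop:F}, and $\gamma\in\Hir$ by Lemma~\ref{lem:finite}. Lemma~\ref{lem:compare} then gives $\E(\gamma+\tau h)=\E(\gamma)+\tau\,DF(\gamma)h+O(\tau^2)$.
\end{proof}

\begin{remark}
The principal value formula of~\cite[Thm.~1.1]{BR} is not needed below, but it is easily recovered. Put $\psi:=\langle\gamma',h'\rangle$. By~\eqref{eq:factor}, $DF(\gamma)h$ is the integral of the pointwise variation of the integrand, that is, of the $\mu$-integrable function
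\[
 \big(|M\gamma'|^{-\alpha}-1\big)\big(\psi(u)+\psi(u+w)\big)+\alpha M\psi-\alpha\frac{\langle M\gamma',Mh'\rangle}{|M\gamma'|^{\alpha+2}} .
\]
Over $\{|w|\ge\varepsilon\}$ we may integrate term by term. The symmetry $(u,w)\mapsto(u+w,-w)$ and the identity $\int M\psi\dd u=\int\psi\dd u$ then give
\[
 \delta\E(\gamma;h)=\lim_{\varepsilon\searrow0}\int_{\{|w|\ge\varepsilon\}}
 \left((\alpha-2)\psi(u)+\frac{2\psi(u)}{|M\gamma'|^\alpha}-\alpha\frac{\langle M\gamma',Mh'\rangle}{|M\gamma'|^{\alpha+2}}\right)\mathrm d\mu .
\]
Thus~\eqref{eq:stationary} is exactly the equation considered in~\cite{BR}.
\end{remark}

\section{Regularity of stationary points}\label{sect:regularity}

Theorem~\ref{thm:main} will follow from a general statement about functionals that are invariant under the shifts $\eta\mapsto\eta_t:=\eta(\cdot+t)$, $t\in\R$.

\begin{proposition}\label{prop:shift}
Let $J:\Hir\to\R$ be analytic, with $J(\eta_t)=J(\eta)$ for all $\eta$ and $t$. Let $\gamma\in\Hir$ satisfy $DJ(\gamma)=0$, and assume that for some $N\in\mathbb N$ and $c>0$
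\begin{equation}\label{eq:coercive}
 D^2J(\gamma)(h,h)\ge c\,\|h\|^2\qquad\text{for all }h\in H\text{ with }P_Nh=0 .
\end{equation}
Then $\gamma$ is real analytic.
\end{proposition}

\begin{proof}
Write $P:=P_N$ and $Q:=\mathrm{id}-P$, and let $\nabla J$ be the gradient of $J$ with respect to the scalar product of $H$. Consider the analytic map
\[
 \Phi:\Hir\to H,\qquad\Phi(\eta):=P\eta+Q\nabla J(\eta).
\]
With $A:=D(\nabla J)(\gamma)$, its derivative at $\gamma$ has the block form
\[
 D\Phi(\gamma)=\begin{pmatrix}\mathrm{id}&0\\QAP&QAQ\end{pmatrix}\qquad\text{on }H=PH\oplus QH .
\]
By~\eqref{eq:coercive} and the Lax--Milgram lemma, $QAQ$ is an isomorphism of $QH$. Hence $D\Phi(\gamma)$ is an isomorphism of $H$. By Theorem~\ref{thm:inverse}, the restriction of $\Phi$ to some open neighborhood $U$ of $\gamma$ has an analytic inverse $\Psi$, defined on the open set $\Phi(U)$.

The shifts are linear isometries of $H$ onto itself and preserve $J$. So $\nabla J(\gamma_t)=0$, and therefore $\Phi(\gamma_t)=P\gamma_t$, for every $t$. Dominated convergence in the series defining the norm shows that $\gamma_t\to\gamma$ in $H$ as $t\to0$. For small $|t|$ we thus have $\gamma_t\in U$ and
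\[
 \gamma_t=\Psi(P\gamma_t).
\]
Now $P\gamma_t$ is a linear combination of finitely many fixed elements of $H$ with the coefficients $\cos2\pi kt$ and $\sin2\pi kt$, $0\le k\le N$. It is therefore an analytic function of $t$, and so $t\mapsto\gamma_t\in H$ is analytic near $t=0$. Evaluation at a point $u\in\R/\Z$ is a bounded linear map on $H$. Consequently $t\mapsto\gamma_t(u)=\gamma(u+t)$ is analytic near $t=0$, for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:variation} we have $\gamma\in\Hir$. The length $\length(\eta)=\int|\eta'|\dd u$ is analytic on $\Cir$ by Lemma~\ref{lem:composition}. In particular $|D^2\length(\gamma)(h,h)|\le C\|h\|_{C^1}^2$. Since $|\gamma'|=1$, we also have $D\length(\gamma)h=\int\langle\gamma',h'\rangle\dd u$.

The functional $J:=F+\lambda\length$ is thus analytic on $\Hir$, and it is invariant under shifts. By Theorem~\ref{thm:variation}, equation~\eqref{eq:stationary} says that $DJ(\gamma)=0$. If $P_Nh=0$, then $[h']=\|h\|$, so~\eqref{eq:garding} and~\eqref{eq:high} yield
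\[
 D^2J(\gamma)(h,h)\ge c\,\|h\|^2-C\,\|h\|_{C^1}\|h\|\ge(c-C\varepsilon_N)\,\|h\|^2
\]
with $c,C$ independent of $N$. As $\varepsilon_N\to0$, condition~\eqref{eq:coercive} holds for large $N$. Proposition~\ref{prop:shift} shows that $\gamma$ is real analytic.
\end{proof}

\appendix
\section{Results on analytic maps}\label{sect:analytic}

Let $X,Y$ be real Banach spaces and let $O\subset X$ be open. A map $\Phi:O\to Y$ is \emph{analytic} if for each $x\in O$ there are $r>0$ and bounded $j$-linear maps $A_j:X^j\to Y$ such that $\sum_j\|A_j\|r^j<\infty$ and $\Phi(x+y)=\sum_{j\ge0}A_j(y,\dots,y)$ for $\|y\|_X<r$. Bounded multilinear maps are analytic, and so are compositions of analytic maps. An analytic map is of class $C^\infty$ and has an analytic derivative. These facts and the next theorem can be found in Buffoni and Toland~\cite[Chap.~4]{BT}.

\begin{theorem}[Inverse function theorem]\label{thm:inverse}
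Let $\Phi:O\to Y$ be analytic, and let $D\Phi(x):X\to Y$ be an isomorphism for some $x\in O$. Then $\Phi$ maps an open neighborhood of $x$ bijectively onto an open subset of $Y$, and the inverse map is analytic.
\end{theorem}

The following lemma is standard too. It involves only the supremum norm.

\begin{lemma}[Composition]\label{lem:composition}
Let $K$ be a compact metric space, $\Omega\subset\R^m$ open, and $g:\Omega\to\R$ real analytic. Then $f\mapsto g\circ f$ is an analytic map from the open set $C(K,\Omega)\subset C(K,\R^m)$ to $C(K)$.
\end{lemma}

\begin{proof}
Fix $f\in C(K,\Omega)$. Since $f(K)$ is compact, Cauchy's estimates provide $C,r>0$ such that, for every $z\in f(K)$, we have $\|D^jg(z)\|\le Cj!\,r^{-j}$ for all $j$, and $g$ equals its Taylor series on the ball of radius $r$ about $z$. Hence
\[
 g\circ(f+\varphi)=\sum_{j\ge0}\frac1{j!}\,\big((D^jg)\circ f\big)(\varphi,\dots,\varphi)\qquad\text{for }\|\varphi\|_{L^\infty}<r,
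\]
and the $j$-th term comes from a $j$-linear map into $C(K)$ of norm at most $Cr^{-j}$.
\end{proof}

\end{document}
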